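\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\usepackage[width=5.8in, height=8.5in, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
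\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Real analytic structures on proper Lie groupoids]
{Uniqueness of real analytic structures on proper Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two proper real analytic groupoids which are smoothly Morita equivalent are
real analytically Morita equivalent. Consequently, every separated differentiable stack has
exactly one real analytic structure up to isomorphism. The corresponding statement for
isomorphisms of groupoids holds when the source map is proper, but fails in general: we
construct a proper Lie groupoid with continuum many non-isomorphic real analytic structures.
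We also show that the smooth and the real analytic classification of principal bundles over a
proper real analytic groupoid coincide. The proofs rest on Cartan's Theorems A and B for the
orbit space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every smooth manifold has a compatible real analytic structure by a theorem of Whitney, and
this structure is unique up to real analytic diffeomorphism by the work of Morrey \cite{Mor}
and Grauert \cite{Gra}. The same two questions, existence and uniqueness, arise for manifolds
with symmetries, where they belong to the circle of Hilbert's fifth problem. For actions of
compact Lie groups both were settled by Matumoto and Shiota \cite{MS}. Illman \cite{Ill95}
proved existence for all proper actions. Uniqueness was obtained by Kutzschebauch \cite{Kut}
for proper actions of groups with finitely many components, by Illman and Kankaanrinta
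\cite{IK} for closed subgroups of such groups, and by Kankaanrinta \cite{Kan14} for reduced
orbifolds.

Proper Lie groupoids contain all these examples. Mart\'inez Torres \cite{MT} proved that every
proper Lie groupoid admits a compatible real analytic structure. To our knowledge, uniqueness
has remained open in this generality. The known uniqueness proofs use a presentation by a
global group action; for reduced orbifolds this is the action on the frame bundle. A proper Lie
groupoid need not have such a presentation. For instance, a circle gerbe over the $3$-sphere with
non-zero Dixmier--Douady class has no vector bundle on which the isotropy acts non-trivially,
so it is not a quotient by a compact group.

In this paper we settle the uniqueness problem. The answer depends on the notion of
equivalence. Up to isomorphism of groupoids, uniqueness fails: Example \ref{ex:many} gives a
proper Lie groupoid with simply connected source fibers and continuum many non-isomorphic real
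analytic structures. Up to Morita equivalence, uniqueness holds without any further hypothesis.
Our main result, Theorem \ref{thm:main}, states that every smooth Morita equivalence between
proper real analytic groupoids can be deformed into a real analytic one, by an isotopy which is
arbitrarily small on the orbit space. The orbit space need not be compact, the isotropy need not
act effectively, and there may be infinitely many orbit types. For groupoids with proper source
map we deduce uniqueness up to isomorphism; see Theorem \ref{thm:sproper}.

The proof has a linear and a non-linear part. For the linear part, we use slices to describe
the groupoid locally by representations of compact groups, and we glue the complex quotients of
these representations to a Stein space containing the orbit space. This follows the method of
Whitney--Bruhat \cite{WB}, Grauert \cite{Gra} and Tognoli \cite{Tog}; Stein methods were
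applied to proper actions in \cite{Kut}. It yields real analytic approximations of invariant
functions and, after an obstruction in degree two is shown to vanish, of multiplicative vector
fields. The non-linear part is modelled on the principle from smoothing theory that concordance
implies isotopy. We join the two given structures by a real analytic structure on a cylinder,
which we build one slice at a time as in the existence proofs \cite{Ill95,MT}. The flow of a
real analytic multiplicative vector field then carries one end of the cylinder to the other. In
the smooth category, flows on groupoids and stacks are used in this way in \cite{Hep,CMS}.

The outline of this paper is as follows. Section \ref{sec:fund} fixes the terminology and
provides real analytic slices. Section \ref{sec:example} contains the counterexample to
uniqueness up to isomorphism. In Section \ref{sec:orbit} we construct the Stein neighborhoods of
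the orbit space, and in Section \ref{sec:approx} we prove approximation theorems for invariant
functions and equivariant sections and classify principal bundles. Section \ref{sec:main} states
and proves the uniqueness theorems. The appendix lists the classical results which we use; they
are referred to as (A1)--(A5).

\section{Fundamentals}
\label{sec:fund}

\subsection{Real analytic groupoids}
Manifolds, including spaces of arrows, are Hausdorff and second countable. Their components
may have different dimensions. From now on, \emph{analytic} means real analytic. An analytic
structure on a smooth manifold is always required to induce the given smooth structure.

An \emph{analytic groupoid} is a Lie groupoid $\sfG\tto M$ with analytic structures on objects
and arrows for which all structure maps are analytic. It is \emph{proper} if $(s,t)$ is a
proper map, and \emph{source-proper} if $s$ is a proper map. We write $\pi\colon M\to Q$ for the
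projection to the orbit space. If $\sfG$ is proper, then $\pi$ is open, and $Q$ is a second
countable locally compact Hausdorff space which admits partitions of unity by smooth invariant
functions; see \cite{PPT}. We identify invariant functions with functions on $Q$. For
$T\subset M$ the restricted groupoid is denoted by $\sfG_{|T}$, and for open $U\subset Q$ we put
$M_U=\pi^{-1}(U)$ and $\sfG_U=\sfG_{|M_U}$.

Let $A=(\ker ds)_{|M}$ be the Lie algebroid and $\varrho=dt$ its anchor. The normal space at
$x$ is $\nu_x=T_xM/\varrho(A_x)$. An arrow $g\colon x\to y$ induces an isomorphism
$\nu_x\to\nu_y$, which maps the class of $ds(w)$ to the class of $dt(w)$ for all $w\in T_g\sfG$.

\begin{definition}
Let $E\to M$ be a submersion on which $\sfG$ acts. Choose compact sets $C_i\subset M$ whose
images in $Q$ form a locally finite family, integers $k_i$, and open subsets of the bundles of
$k_i$-jets of sections of $E$. Consider the smooth equivariant sections whose $k_i$-jet maps
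$C_i$ into the $i$-th open set for every $i$. These sets form a basis of the \emph{fine topology}.
\end{definition}

Invariant functions are the case $E=M\times\R$. For the action groupoid of a compact group, the
fine topology is induced by the very strong topology of (A5).

\subsection{Morita equivalence}
A \emph{Morita equivalence} between $\sfG\tto M$ and $\sfH\tto N$ is a manifold $B$ with
surjective submersions $l\colon B\to M$ and $r\colon B\to N$ and with commuting actions of $\sfG$
on the left and $\sfH$ on the right, such that $r$ is a principal $\sfG$-bundle and $l$ is a
principal $\sfH$-bundle. It is \emph{analytic} if all these data are analytic. A Morita
equivalence identifies the orbit spaces. The inclusion of the restriction to an open set meeting
every orbit defines a Morita equivalence, and so does an isomorphism. The \emph{linking groupoid}
of $B$ is the Lie groupoid $\sfG\sqcup B\sqcup B^{-1}\sqcup\sfH\tto M\sqcup N$. It is proper if
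$\sfG$ is.

\begin{definition}
Let $I\supset[0,1]$ be an open interval, regarded as a groupoid with only unit arrows. An
\emph{isotopy} is a smooth Morita equivalence between $\sfG\times I$ and $\sfH\times I$ for which
$l$ and $r$ have the same $I$-component. Its fibers $B_c$, $c\in I$, are Morita equivalences
between $\sfG$ and $\sfH$, and we call it an isotopy from $B_0$ to $B_1$.
\end{definition}

\subsection{Slices}
Let $\sfG$ be proper, let $x\in M$, and let $K$ be the isotropy group at $x$. A \emph{slice} at
$x$ is a submanifold $S\ni x$ transverse to the orbits, together with an identification of $(S,x)$
with the unit ball $(S,0)$ of an orthogonal representation $V$ of $K$, and an isomorphism
$\sfG_{|S}\cong K\ltimes S$. Then $V\cong\nu_x$. Smooth slices exist inside every transversal
complementary to the orbit at $x$, by the theorem of Zung \cite{Zung}; see also \cite{CS,PPT}.

The analytic version is essentially contained in \cite{MT}, where Zung's averaging process is
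shown to preserve analyticity. We include a short proof by a different method.

\begin{proposition}
\label{prop:slice}
A proper analytic groupoid has an analytic slice at every point.
\end{proposition}
\begin{proof}
Restrict $\sfG$ to a small analytic transversal $T$ complementary to the orbit at $x$. By the
smooth slice theorem we may assume that $\sfG\tto T$ is source-proper and that $x$ is a fixed
point with arbitrarily small invariant neighborhoods. We shrink $T$ to such neighborhoods without
further mention. An analytic retraction onto $K$ gives an analytic trivialization
$\sfG\cong T\times K$ of the target map. Translating a positive analytic density from the units
and normalizing, we obtain a left invariant analytic family of probability densities $\mu^y$ on
the fibers $t^{-1}(y)$.

Let $F\subset C(K)$ be a finite sum of isotypic components on which $K$ acts faithfully. The
projection onto $F$ is convolution with an analytic function $\kappa$, which we extend to $\sfG$
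by means of the trivialization. The operators
\[
  (D_yf)(g)=\int_{t^{-1}(y)} f(h)\,\kappa(h^{-1}g)\,d\mu^y(h),\qquad f\in C(t^{-1}(y)),
\]
commute with left translations. In the trivialization they have a kernel which is analytic on
$T\times K\times K$, so they form an analytic family of bounded operators on $C(K)$. Since $D_x$
is the projection onto $F$, the Riesz projections
\[
  \Pi_y=\frac{1}{2\pi i}\oint_{|z-1|=1/2}(z-D_y)^{-1}dz
       =D_y\,\frac{1}{2\pi i}\oint_{|z-1|=1/2}z^{-1}(z-D_y)^{-1}dz
\]
are defined near $x$ and have constant rank. By the second expression, $(y,g)\mapsto(\Pi_yf)(g)$
is analytic for each $f\in F$. The images of the $\Pi_y$ therefore form a unitary representation
of $\sfG$ with an analytic $L^2(\mu^y)$-orthonormal frame. This gives an analytic homomorphism
$\lambda\colon\sfG\to U(F)$ which is injective on $K$.

Choose a unitary representation of $U(F)$ containing a vector $w$ with stabilizer $\lambda(K)$;
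see \cite[Ch.~III, \S4]{BtD}. The analytic map $w'(y)=\int\lambda(h)w\,d\mu^y(h)$ satisfies
$w'(x)=w$ and $w'(t(g))=\lambda(g)w'(s(g))$. The point of the orbit $U(F)w$ nearest to $w'(y)$ has
the form $u(y)w$ with $u$ analytic and $u(x)=1$, and it has the same equivariance property. Hence
$\lambda'(g)=u(t(g))^{-1}\lambda(g)u(s(g))$ is an analytic homomorphism
$\sfG\to\lambda(K)\cong K$ which is the identity on $K$. After shrinking,
$(\lambda',s)\colon\sfG\to K\times T$ is an analytic diffeomorphism. It identifies $\sfG$ with
the groupoid of an analytic $K$-action, and Bochner's averaging linearizes this action
analytically.
\end{proof}

Let $S$ be a slice, and put $U=\pi(S)$ and $P=s^{-1}(S)$. Composition with the arrows of
$K\ltimes S$ defines a right $K$-action on $P$ with $s(pk)=k^{-1}s(p)$. Then $t\colon P\to M_U$ is
a principal $K$-bundle, and
\begin{equation}
\label{eq:gauge}
  (P\times_SP)/K\longrightarrow\sfG_U,\qquad [p,p']\mapsto p\,p'^{-1},
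\end{equation}
is an isomorphism. A $\sfG_U$-manifold $E\to M_U$ is recovered from the $K$-manifold $E_{|S}$ as
$(P\times_SE_{|S})/K$. In particular, equivariant sections over $M_U$ correspond to
$K$-equivariant sections over $S$. All of this holds in the smooth and in the analytic category.

\section{A proper Lie groupoid with many analytic structures}
\label{sec:example}

Before turning to positive results, we show that Morita equivalence cannot be replaced by
isomorphism in the uniqueness problem.

\begin{example}
\label{ex:many}
Enumerate the rational numbers as $a_1,a_2,\dots$. For each $n$ choose $n$ points
$(a_n,y)\in\R\times\R^3$ with $n\le|y|<n+1$. Together these points form a closed discrete set; let
$M\subset\R\times\R^3$ be its complement. The first coordinate $x\colon M\to\R$ is a surjective
submersion, and $\sfG=M\times_\R M$ is a proper Lie groupoid with simply connected source fibers.
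Its orbits are the fibers of $x$. The orbit over $a_n$ is the only one with second Betti number
$n$. Hence every automorphism of $\sfG$ induces a homeomorphism of $Q=\R$ which fixes all
rational numbers, and which is therefore the identity.

Let $b\neq0$ be a smooth function on $\R$ with compact support and $|b'|<1$. For $c\in[0,1]$ the
global chart $(x+c\,b(x),y)$ of $M$ defines an analytic structure $\alpha_c$ on $\sfG$. Suppose
that $(\sfG,\alpha_c)$ is analytically isomorphic to $(\sfG,\alpha_{c'})$. The isomorphism
preserves the function $x+c'b(x)$, so this function is analytic for $\alpha_c$. Then
$(c'-c)\,b(x)$ is analytic for $\alpha_c$ as well. It vanishes on a non-empty open subset of the
connected manifold $M$, and so $c=c'$. Thus the structures $\alpha_c$ are pairwise
non-isomorphic.
\end{example}

\section{The orbit space of a proper analytic groupoid}
\label{sec:orbit}

\emph{Throughout Sections \ref{sec:orbit} and \ref{sec:approx}, $\sfG\tto M$ is a proper analytic
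groupoid.} Let $\calO$ be the sheaf on $Q$ of real valued invariant analytic functions. For an
$\calO$-module $\calF$ we write $\calF_\C=\calF\otimes_\R\C$, and we call $\calF$ \emph{coherent}
if $\calF_\C$ is locally finitely presented over $\calO_\C$.

\subsection{The local model}
Let $V$ and $E$ be real representations of a compact Lie group $K$. Let $\calE_E$ be the sheaf on
$V/K$ of equivariant analytic maps from invariant open subsets of $V$ to $E$. We use the complex
quotient $p\colon V_\C\to Z_V$ and the coherent sheaves $\mathcal M_E$ on $Z_V$ from (A4), and we
regard $V/K$ as the closed subset $p(V)$ of $Z_V$. The following is a form of Luna's theorem on
invariant analytic functions \cite{Lun76}.

\begin{lemma}
\label{lem:local}
Restriction to $V$ defines an isomorphism $(\mathcal M_E)_{|V/K}\cong(\calE_E)_\C$.
\end{lemma}
\begin{proof}
We compare the stalks at $p(v)$ for $v\in V$. The smooth slice theorem, which holds analytically
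for linear actions, and Luna's slice theorem identify both stalks with the corresponding stalks at
the origin of the slice representation of $K_v$. So we may assume $v=0$.

Let $D\subset V_\C$ be a ball about $0$. The complement of $K_\C D$ is closed and invariant, and it
does not meet $p^{-1}(p(0))$, because every orbit in this fiber has $0$ in its closure. By (A4),
$K_\C D$ contains the preimage of a neighborhood of $p(0)$. This proves injectivity. The Taylor
series of an equivariant analytic germ at $0$ is a sum of equivariant homogeneous polynomials. It
converges locally uniformly on some ball $D$, and hence on $K_\C D$. This proves surjectivity.
\end{proof}

By Proposition \ref{prop:slice}, $(Q,\calO_\C)$ is thus locally isomorphic to the restriction of
$(Z_V,\calO_{Z_V})$ to an open subset of $V/K$. The sheaves $\calE_E$ are coherent. Finite
presentations and morphisms extend locally to $Z_V$, so kernels and cokernels of morphisms between
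coherent $\calO$-modules are coherent.

\subsection{Stein neighborhoods}

\begin{proposition}
\label{prop:stein}
There is a reduced complex space $Z$ which contains $Q$ as a closed subset, with
$(\calO_Z)_{|Q}=\calO_\C$, and which has the following properties.
\begin{enumerate}[{\rm (1)}]
\item Complex conjugation on $\calO_\C$ is induced by an antiholomorphic involution $\sigma$ of
$Z$ fixing $Q$ pointwise.
\item For every coherent $\calO$-module $\calF$, the sheaf $\calF_\C$ is the restriction of a
coherent sheaf $\widetilde\calF$ on a neighborhood of $Q$.
\item $Q$ has a basis of $\sigma$-invariant Stein neighborhoods.
\end{enumerate}
\end{proposition}
\begin{proof}
By a \emph{thickening} of a closed set $X\subset Q$ we mean a reduced complex space $Z_X$
containing $X$ as a closed subset, together with an isomorphism of sheaves of $\C$-algebras
$(\calO_{Z_X})_{|X}\cong(\calO_\C)_{|X}$. Small compact sets have thickenings by Lemma
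\ref{lem:local}. Any two thickenings of $X$ agree near $X$. Indeed, the isomorphism of stalks at
$q\in X$ comes from a unique germ of a biholomorphism. Comparing pullbacks of local coordinates
shows that a representative of this germ also induces the corresponding germs at nearby points
of $X$. By (A3), these germs and their inverses extend to neighborhoods of $X$.

Let $X$ and $Y$ be compact sets with thickenings. There is a biholomorphism $\phi\colon O\to O'$
between neighborhoods of $X\cap Y$ in $Z_X$ and $Z_Y$. Near a point of $X\cap Y$ both thickenings
agree with one local model. We may therefore shrink $O$ so that $\phi(q)=q'$ with $q\in X$ and
$q'\in Y$ implies $q=q'$. Let $O_1$ be a relatively compact open neighborhood of $X\cap Y$ in $O$.
The compact set $\{(z,\phi(z))\mid z\in\partial O_1\}$ is disjoint from $X\times Y$, and hence from
a product $W_X\times W_Y$ of open neighborhoods. The graph of $\phi_{|O_1}$ is closed in
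$W_X\times W_Y$. Gluing $W_X$ and $W_Y$ along it thus gives a Hausdorff space, which is a
thickening of $X\cup Y$. By induction, all compact sets have thickenings.

Now let $X_k$ be the preimage of $[k,k+1]$ under a proper continuous function $Q\to[0,\infty)$.
Perform the gluing for all pairs $X_k,X_{k+1}$ simultaneously, choosing the two gluing regions in
each $Z_{X_k}$ with disjoint closures. The result is a thickening $Z$ of $Q$. The same procedure
glues local extensions of $\calF_\C$, which proves (2). Applying uniqueness of thickenings to $Z$
and its complex conjugate, and shrinking $Z$, we obtain (1).

For (3), cover $Q$ by domains of local embeddings $z^{(i)}$ of $Z$ into spaces $\C^{m_i}$ which are
real on $Q$. With a subordinate smooth partition of unity put
$\varphi=\sum_i\chi_i|\imag z^{(i)}|^2$. Given $q\in Q$, extend all these functions to the ambient
space of an embedding with $\chi_i(q)>0$. Since $\imag z^{(j)}(q)=0$, the Levi form of $\varphi$ at
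$q$ is $\frac12\sum_j\chi_j(q)|dz^{(j)}|^2$, which is positive definite. So $\varphi$ is strictly
plurisubharmonic on every sufficiently small neighborhood $W$ of $Q$. A locally finite sum of bump
functions with small coefficients gives a smooth function $\varepsilon>0$ on $W$ which tends to $0$
at infinity and for which $\varphi-\varepsilon$ is strictly plurisubharmonic. On
$\Omega=\{\varphi<\varepsilon\}\supset Q$, the function $-\log(\varepsilon-\varphi)$ is a strictly
plurisubharmonic exhaustion. By (A2), $\Omega$ is Stein, and so is $\Omega\cap\sigma(\Omega)$.
\end{proof}

\begin{corollary}
\label{cor:B}
If $\calF$ is a coherent $\calO$-module, then $H^i(Q,\calF)=0$ for all $i>0$.
\end{corollary}
\begin{proof}
By (A3), $H^i(Q,\calF_\C)$ is the direct limit of the groups $H^i(\Omega,\widetilde\calF)$ over
the Stein neighborhoods $\Omega$ of $Q$. These vanish by (A2).
\end{proof}

\section{Approximation theorems}
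\label{sec:approx}

\subsection{Invariant functions}
Fix a $\sigma$-invariant Stein neighborhood $\Omega$ of $Q$. Every holomorphic function $g$ on
$\Omega$ can be written as $g'+ig''$, where $g'=\frac12(g+\overline{g\circ\sigma})$ and $g''$ are
holomorphic and real on $Q$. By holomorphic convexity there is therefore a sequence of
holomorphic functions $g_n$, real on $Q$, such that $\sum|g_n|^2$ converges locally uniformly to a
proper function on $\Omega$. Then $\tau=\sum g_n^2$ is holomorphic, and its restriction to $Q$ is
non-negative and proper.

Choose holomorphic functions $h_1=\tau,h_2,h_3,\dots$ which are real on $Q$, such that each compact
subset of $\Omega$ has a neighborhood which is embedded by finitely many of them. After rescaling
$h_2,h_3,\dots$ we may assume that $\sum|h_k|^2$ converges locally uniformly. Put
\[
  \Omega'=\Big\{z\in\Omega \Bigm| \sum_k|\imag h_k(z)|^2<1\Big\}.
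\]
This is an open neighborhood of $Q$. The next proof adapts the scheme of Whitney \cite{Whi}.

\begin{theorem}
\label{thm:functions}
Every fine neighborhood of a smooth invariant function $f$ contains an analytic invariant function
$F$ which extends holomorphically to $\Omega'$. If $f$ vanishes on $Q\cap\{\tau\le m\}$ for an
integer $m$, and if $\delta>0$, then one can achieve in addition that $|F|\le\delta$ on
$\Omega'\cap\{\re\tau\le m-4\}$.
\end{theorem}
\begin{proof}
First let $u$ be a smooth invariant function whose support in $Q$ is compact and contained in
$\{\tau>a\}$. Choose $m'$ with $\tau<m'$ on this support, and $n$ so that $h=(h_1,\dots,h_n)$
embeds a neighborhood of $Q\cap\{\tau\le m'\}$. Near each point of this set, the basic invariants
of a slice are analytic functions of $h$. By Schwarz's theorem in (A4), $u$ is locally a smooth
function of $h$. Since $h_{|Q}$ is proper, a partition of unity on $\R^n$ gives
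$\tilde u\in C_c^\infty(\R^n)$ with support in $\{y_1>a\}$ and $u=\tilde u\circ h$. For $\lambda>0$
define
\[
  u_\lambda(z)=(\lambda/\pi)^{n/2}\int_{\R^n}\tilde u(y)
  \exp\Big(-\lambda\sum_{k\le n}(h_k(z)-y_k)^2\Big)dy .
\]
This function is holomorphic on $\Omega$ and real on $Q$. As $\lambda\to\infty$, it converges to $u$
with all derivatives on compact subsets of $M$. It converges uniformly to $0$ on
$\Omega'\cap\{\re\tau\le a-2\}$, because there the sum in the exponent has real part at least $3$.

For $j\ge1$ let $\chi_j$ be a smooth function of $\tau$ which equals $1$ near $[j-1,j]$ and has
support in $(j-2,j+1)$. The given neighborhood contains one defined by inequalities
$\|F-f\|_j<\varepsilon_j$, where $\|\cdot\|_j$ is a $C^{k_j}$-norm on a compact subset of $M$ on
which $j-1\le\tau\le j$. Choose constants $c_j$ with $\|\chi_{j+1}v\|_j\le c_j\|v\|_j$, and then a
summable sequence $\delta_j>0$ with
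\[
  (1+c_j)\delta_j+\sum_{i>j}\delta_i<\varepsilon_j\qquad\text{for all } j.
\]
By the first paragraph we can choose successively holomorphic functions $F_j$, real on $Q$, with
\[
  \big\|F_j-\chi_j\,(f-F_1-\dots-F_{j-1})\big\|_i\le\delta_j\quad(i\le j),\qquad
  |F_j|\le\delta_j\ \text{ on }\Omega'\cap\{\re\tau\le j-4\}.
\]
The series $F=\sum F_j$ converges locally uniformly on $\Omega'$. The first condition gives
$\|f-F_1-\dots-F_j\|_j\le\delta_j$, then $\|F_{j+1}\|_j\le c_j\delta_j+\delta_{j+1}$, and
$\|F_i\|_j\le\delta_i$ for $i\ge j+2$. Hence $\|F-f\|_j<\varepsilon_j$. Under the additional
hypothesis we take $F_j=0$ for $j<m$ and require $\sum\delta_j\le\delta$.
\end{proof}

For a section $\zeta$ of $\calF_\C$ we denote by $\zeta(q)$ its class in the finite dimensional
space $(\calF_\C)_q/\mathfrak m_q(\calF_\C)_q$.

\begin{lemma}
\label{lem:series}
Let $\calF$ be coherent, assume that $\widetilde\calF$ is defined on $\Omega$, and let
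$\zeta_1,\zeta_2,\ldots\in\widetilde\calF(\Omega)$. Let $f_j$ be smooth invariant functions whose
supports are compact in $Q$ and form a locally finite family, and let $\calN_j$ be a fine
neighborhood of $f_j$. Then there are analytic $F_j\in\calN_j$ and a section
$\zeta\in\calF_\C(Q)$ such that $\zeta(q)=\sum_jF_j(q)\zeta_j(q)$ for all $q\in Q$.
\end{lemma}
\begin{proof}
There are integers $m_j\to\infty$ such that $f_j$ vanishes on $Q\cap\{\tau\le m_j\}$. Cover
$\Omega'$ by relatively compact open sets $D_1,D_2,\dots$, and choose a complete translation
invariant metric $d_i$ on each Fr\'echet space $\widetilde\calF(D_i)$. By Theorem
\ref{thm:functions} and (A2), we can choose $F_j\in\calN_j$ so that $d_i(F_j\zeta_j,0)\le2^{-j}$
for all $i\le j$ with $D_i\subset\{\re\tau\le m_j-4\}$. Then $\sum F_j\zeta_j$ converges on every
$D_i$, and passing to the fiber at $q$ is continuous.
\end{proof}

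\subsection{Equivariant sections}
Non-linear targets can be handled by describing a section as a family of minima.

\begin{theorem}
\label{thm:sections}
Let $E\to M$ be an analytic submersion with an analytic action of $\sfG$. Then the analytic
equivariant sections are dense in the smooth equivariant sections for the fine topology.
\end{theorem}
\begin{proof}
Let $e$ be a smooth equivariant section. Since $\sfG\ltimes E$ is proper, the vertical tangent
bundle of $E$ has a smooth invariant metric. The fiberwise exponential map identifies an
invariant open neighborhood $E'$ of $e(M)$ with a bundle of open Euclidean balls, whose radius is
a positive smooth invariant function. Arrows act by linear isometries of these balls. Let $f$ be
the square of the norm on $E'$, and let $E''\subset E'$ be the bundle of closed balls of half the
radius.

Let a fine neighborhood of $e$ be given by compact sets $C_i$ and orders $k_i\ge1$. We may assume
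that $\bigcup C_i$ meets every orbit. Apply Theorem \ref{thm:functions} to the proper analytic
groupoid $\sfG\ltimes E'$. It gives an analytic invariant function $F$ whose $(k_i+1)$-jet is as
close as we like to that of $f$ on the compact set $E''_{|C_i}$, for all $i$. Then, for $x\in C_i$,
the restriction of $F$ to $E''_x$ has positive definite Hessian and a unique critical point $e'(x)$,
which lies in the interior. By invariance this holds for all $x\in M$, and $e'$ is equivariant. By
the implicit function theorem, $e'$ is analytic and its $k_i$-jet on $C_i$ is close to that of $e$.
\end{proof}

\subsection{Principal bundles}
Let $L$ be a Lie group. A \emph{principal $L$-bundle over $\sfG$} is a principal $L$-bundle
$R\to M$ with an action of $\sfG$ commuting with $L$. An \emph{analytic structure} on it is an
analytic structure on $R$ for which the projection and both actions are analytic.

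\begin{theorem}
\label{thm:bundles}
Every smooth principal $L$-bundle over $\sfG$ has an analytic structure. Analytic principal
$L$-bundles over $\sfG$ which are smoothly isomorphic are analytically isomorphic.
\end{theorem}
\begin{proof}
Isomorphisms between two analytic bundles are the equivariant sections of an analytic fiber
bundle over $M$. So the second claim follows from Theorem \ref{thm:sections}.

For the first claim, cover $Q$ by the images of countably many analytic slices. It suffices to
show that an analytic structure $\alpha$ given over an open set $U\subset Q$ extends over
$U\cup\pi(S)$, where $S$ is an analytic slice with group $K$. By the discussion following
\eqref{eq:gauge}, this amounts to extending $\alpha$ from $R_{|W}$ to the $K$-equivariant bundle
$R_{|S}$, where $W=S\cap M_U$.

Radial parallel transport for a $K$-invariant connection identifies $R_{|S}$ with $S\times L$, with
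$K$ acting on $L$ through a homomorphism $K\to L$. This homomorphism is analytic, so $R_{|S}$ has an
invariant analytic structure $\beta$. By Theorem \ref{thm:sections} for $K\ltimes W$, there is an
equivariant analytic isomorphism $\psi\colon(R_{|W},\alpha)\to(R_{|W},\beta)$ arbitrarily close to
the identity in the very strong topology. By (A5) we may assume that $\psi$ extends by the identity
to a smooth equivariant automorphism of $R_{|S}$. The pullback of $\beta$ under this automorphism
extends $\alpha$.
\end{proof}

\begin{remark}
Let $Y$ be an analytic $L$-manifold. A smooth map from the stack of $\sfG$ to the quotient stack
$[Y/L]$ consists of a principal $L$-bundle $R$ over $\sfG$ and an equivariant section of
$R\times_LY$. By Theorems \ref{thm:bundles} and \ref{thm:sections}, it can be approximated by
analytic maps. This applies to every reduced orbifold as target, by means of its frame bundle;
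the need for an approximation theorem for orbifold maps was pointed out in \cite{Kan11}. We do
not prove such a theorem for maps into arbitrary stacks.
\end{remark}

\section{The analytic structure of a proper Lie groupoid}
\label{sec:main}

\subsection{Statement of the results}

\begin{theorem}
\label{thm:main}
Let $\sfG$ and $\sfH$ be proper analytic groupoids, and let $B_0$ be a smooth Morita equivalence
between them. Then there is an isotopy from $B_0$ to an analytic Morita equivalence $B_1$.
Moreover, given an open cover $\calU$ of the orbit space of $\sfH$, the isotopy can be chosen so
that the images of each orbit of $\sfG$ under all $B_c$ lie in one member of $\calU$.
\end{theorem}

Separated differentiable stacks are the Morita equivalence classes of proper Lie groupoids, and
similarly in the analytic category. Combining Theorem \ref{thm:main} with the existence theorem of
\cite{MT}, we obtain the following.

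\begin{corollary}
Forgetting the analytic structure is a bijection from isomorphism classes of separated analytic
stacks to isomorphism classes of separated differentiable stacks.
\end{corollary}

The phenomenon of Example \ref{ex:many} disappears if the source map is proper.

\begin{theorem}
\label{thm:sproper}
Source-proper analytic groupoids which are smoothly isomorphic are analytically isomorphic. In
particular, the analytic structure on a compact Lie groupoid is unique up to isomorphism.
\end{theorem}

The two ingredients of the proof are established in Sections \ref{sec:ext} and \ref{sec:vf}. The
theorems are proved in Sections \ref{sec:proofmain} and \ref{sec:proofs}.

\subsection{Extension of analytic structures}
\label{sec:ext}

\begin{lemma}
\label{lem:ext}
Let $\sfJ\tto T\sqcup S$ be a proper Lie groupoid. Assume that $\sfJ_{|S}=K\ltimes S$, where $K$ is
compact and $S$ is an invariant open subset of a representation of $K$. Then every analytic
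structure on $\sfJ_{|T}$ extends to an analytic structure on $\sfJ$.
\end{lemma}
\begin{proof}
Let $B$ be the manifold of arrows from $S$ to $T$. The sets $T'=t(B)$ and $W=s(B)$ are open and
invariant in $T$ and $S$, and $B$ is a smooth Morita equivalence between $\sfJ_{|T'}$ and
$K\ltimes W$. In particular, $B\to T'$ is a principal $K$-bundle over the proper analytic groupoid
$\sfJ_{|T'}$. Give it an analytic structure by Theorem \ref{thm:bundles}. The action of
$\sfJ_{|T'}$ on $B$ is free and proper, so its quotient $W$ inherits an analytic structure $\alpha$
by (A1). The $K$-action on $(W,\alpha)$ is analytic, and $B$ is now an analytic Morita equivalence.

Let $\beta$ be the linear analytic structure on $S$. By Theorem \ref{thm:sections} for
$K\ltimes(W,\alpha)$, there is an equivariant analytic map $\psi\colon(W,\alpha)\to(W,\beta)$
arbitrarily close to the identity in the very strong topology. By (A5) we may assume that $\psi$
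extends by the identity to an equivariant smooth diffeomorphism of $S$. The pullback of $\beta$
under this diffeomorphism is an invariant analytic structure on $S$ which extends $\alpha$.

We now have analytic structures on all four parts $\sfJ_{|T}$, $B$, $B^{-1}$ and $K\times S$ of
$\sfJ$. The multiplication of $\sfJ$ consists of the multiplications of $\sfJ_{|T}$ and
$K\ltimes S$, their actions on $B$ and $B^{-1}$, and the division maps of the two principal bundle
structures on $B$. All of these are analytic.
\end{proof}

\subsection{Multiplicative vector fields}
\label{sec:vf}
In this section $\sfG\tto M$ is a proper analytic groupoid. A vector field $\xi$ on the arrows is
\emph{multiplicative} if it is a groupoid morphism $\sfG\to T\sfG$. It then covers a vector field
$\xi_0$ on $M$. We call the class $\xi[x]\in\nu_x$ of $\xi_0(x)$ the \emph{normal value} at $x$.
Each arrow $x\to y$ maps $\xi[x]$ to $\xi[y]$. A section $a$ of $A$ defines the multiplicative
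vector field $\partial a=a^R+i_*a^R$, where $a^R$ is the right invariant extension and $i$ is the
inversion. One has $(\partial a)_0=\varrho(a)$, so the normal values of $\partial a$ vanish.

Define $\calO$-modules $\calA$ and $\calZ$ on $Q$ by letting $\calA(U)$ be the space of analytic
sections of $A$ over $M_U$, and $\calZ(U)$ the space of analytic multiplicative vector fields on
$\sfG_U$. Let $\calI$ and $\calV$ be the kernel and the cokernel of $\partial$, so that
\begin{equation}
\label{eq:four}
  0\longrightarrow\calI\longrightarrow\calA\overset{\partial}{\longrightarrow}\calZ
  \longrightarrow\calV\longrightarrow0
\end{equation}
is exact. The smooth analogues of $\calI$ and $\calV$ occur in the deformation cohomology of
\cite{CMS}. A section $\zeta$ of $\calV$ has normal values $\zeta[x]$, and these depend only on the
class of $\zeta$ in the fiber of $\calV$ at $\pi(x)$.

\begin{lemma}
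\label{lem:coherent}
The sheaves $\calI$ and $\calV$ are coherent. Every vector in $\nu_x$ which is fixed by the isotropy
group is the normal value of a germ of $\calV$ at $\pi(x)$.
\end{lemma}
\begin{proof}
Let $S\subset V$ be an analytic slice at $x$ with group $K$, and put $U=\pi(S)$ and $P=s^{-1}(S)$.
Let $\calP$ be the sheaf on $U$ of $K$-invariant analytic vector fields on $P$ which project under
$s$ to vector fields on $S$. We claim that there are exact sequences of $\calO$-modules on $U$
\begin{equation}
\label{eq:two}
  0\to\calA\to\calP\to\calE_V\to0,\qquad\qquad 0\to\calE_\frk\to\calP\to\calZ\to0 .
\end{equation}
In the first, $a\mapsto a^R_{|P}$ identifies $\calA$ with the invariant vector fields tangent to the
fibers of $s$. The projection to $\calE_V$ is onto, since we can lift a vector field with the help
of an analytic metric and then average over $K$.

In the second sequence, $\eta\in\calP$ is mapped to the multiplicative vector field which
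$(\eta,\eta)$ induces on $\sfG_U=(P\times_SP)/K$. On $\calA$ this map is $\partial$. The induced
field vanishes exactly if $(\eta,\eta)$ is tangent to the diagonal $K$-orbits. This means that
$\eta(p)=p\cdot b(s(p))$ for an equivariant analytic map $b$ with values in the Lie algebra $\frk$
of $K$. So the kernel is $\calE_\frk$.

To prove surjectivity, let $\xi$ be an analytic multiplicative vector field over an open set
$U'\subset U$. For $y\in M_{U'}$ let $E_y$ be the affine space of $K$-invariant lifts of $\xi_0(y)$
along the fiber of $t\colon P\to M_U$ over $y$. These spaces form an analytic affine bundle $E$.
Multiplication by $\xi(g)$ in the tangent groupoid maps $E_{s(g)}$ affinely to $E_{t(g)}$. As $\xi$
is multiplicative, this defines an analytic action of $\sfG_{U'}$ on $E$. Over $S\cap M_{U'}$ the
bundle $E$ has an analytic section by (A1), which we average over $K$. The result extends to an
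equivariant analytic section of $E$, that is, to a $K$-invariant vector field $\eta$ with
\[
  \eta(gp)=\xi(g)\cdot\eta(p).
\]
Applying $ds$ shows that $\eta$ is projectable, because $\sfG$ acts transitively on the fibers of
$s\colon P\to S$. Finally, $\xi(g)=\eta(gp)\cdot\eta(p)^{-1}$, so $\eta$ induces $\xi$. This proves
the claim.

The composition $\partial_S\colon\calE_\frk\to\calP\to\calE_V$ maps $b$ to the vector field
$v\mapsto-b(v)v$. By \eqref{eq:two},
\[
  \calI_{|U}\cong\calA\cap\calE_\frk\cong\ker\partial_S,\qquad
  \calV_{|U}\cong\calP/(\calA+\calE_\frk)\cong\coker\partial_S .
\]
Both sheaves are therefore coherent. If $\eta\in\calP$ projects to $\bar\eta$, then the induced
multiplicative field has normal value $\bar\eta(0)\in V\cong\nu_x$, since $dt-ds$ takes values in
$\varrho(A_x)$ at the unit of $x$. Constant vector fields $\bar\eta\in V^K$ give the last assertion.
\end{proof}

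\begin{lemma}
\label{lem:lift}
The map $\calZ(Q)\to\calV(Q)$ is surjective.
\end{lemma}
\begin{proof}
The sheaf of analytic sections of $A$ has no higher cohomology on any open subset of $M$, by (A1).
Its higher direct images under $\pi$ therefore vanish, and the Leray spectral sequence gives
$H^1(Q,\calA)=0$. By Lemma \ref{lem:coherent} and Corollary \ref{cor:B}, we have $H^2(Q,\calI)=0$.
Hence $H^1(Q,\partial\calA)=0$ by \eqref{eq:four}, which implies the claim.
\end{proof}

\begin{proposition}
\label{prop:field}
Let $\eta$ be a smooth multiplicative vector field, and let $C\subset M$ be a closed set on which
$\pi$ is proper. Fix a smooth Riemannian metric on $M$ and $\varepsilon>0$. Then there is an
analytic multiplicative vector field $\xi$ with $|\xi_0-\eta_0|<\varepsilon$ on $C$.
\end{proposition}
\begin{proof}
Give the complexified normal spaces the quotient norms. For any section $\zeta$ of $\calV_\C$, the
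functions $\|\zeta[x]\|$ and $\|\zeta[x]-\eta[x]\|$ are upper semicontinuous in $x$, because they
are locally infima of continuous functions.

Choose a $\sigma$-invariant Stein neighborhood $\Omega$ of $Q$ on which $\widetilde\calV$ is defined.
Let $q\in Q$. By Lemma \ref{lem:coherent} and Theorem A, there is a section
$\zeta_q\in\widetilde\calV(\Omega)$ with the same normal value as $\eta$ at one point of the orbit
$q$, and hence at all its points. Since $\pi_{|C}$ is proper, $q$ has a neighborhood $U_q$ such that
$\|\zeta_q[x]-\eta[x]\|<\varepsilon/2$ on $C\cap M_{U_q}$. Let $(f_j)_{j\ge1}$ be a smooth partition
of unity on $Q$, where $f_j$ has compact support in $U_{q_j}$, and put $\zeta_j=\zeta_{q_j}$. Then
\[
  \Big\|\sum_jf_j(x)\,\zeta_j[x]-\eta[x]\Big\|<\varepsilon/2\qquad\text{for }x\in C.
\]
The functions $F$ with $|F-f_j|\cdot\|\zeta_j[\,\cdot\,]\|<2^{-j-2}\varepsilon$ on $C$ form a fine
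neighborhood $\calN_j$ of $f_j$. Apply Lemma \ref{lem:series} and take the real part of the resulting
section. We obtain $\zeta\in\calV(Q)$ with $\|\zeta[x]-\eta[x]\|<\varepsilon$ on $C$. By Lemma
\ref{lem:lift}, $\zeta$ is the class of some $\xi'\in\calZ(Q)$.

It remains to correct $\xi'$ along the orbits. For each $x\in C$ there is an $a\in A_x$ with
$|\xi'_0(x)+\varrho(a)-\eta_0(x)|<\varepsilon$. This condition is open and convex, and $C$ is closed.
A partition of unity on $M$ therefore gives a smooth section $a$ of $A$ satisfying it on $C$, and by
(A1) we may take $a$ analytic. Put $\xi=\xi'+\partial a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proofmain}
Let $M$ and $N$ be the object spaces of $\sfG$ and $\sfH$, and identify the two orbit spaces with
one space $Q$ by means of $B_0$. Choose countably many smooth slices $S_1,S_2,\dots$ for $\sfG$,
with groups $K_j$. Put $\Sigma=\bigsqcup_jS_j$, and let $\Sigma_\rho\subset\Sigma$ be the union of
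the open balls of radius $\rho$. We arrange that the sets $\pi(S_j)$ form a locally finite
refinement of $\calU$ and that $\Sigma_{1/4}$ meets every orbit.

\subsubsection*{The cylinder}
Let $\sfL\tto M\sqcup N\sqcup\Sigma$ be the pullback of the linking groupoid of $B_0$ along the
obvious map to $M\sqcup N$. It is a proper Lie groupoid. Let $\theta$ be the coordinate on $\R$, and
let $\sfJ$ be the restriction of $\sfL\times\R$ to the open set
\[
  T\sqcup(\Sigma\times\R),\qquad\text{where}\quad
  T=\big(M\times(-\infty,\tfrac13)\big)\sqcup\big(N\times(\tfrac23,\infty)\big).
\]
There are no arrows between the two parts of $T$. So $\sfJ_{|T}$ is the disjoint union of
$\sfG\times(-\infty,\frac13)$ and $\sfH\times(\frac23,\infty)$, and we give it the product analytic
structure. The restriction of $\sfJ$ to $S_j\times\R$ is $K_j\ltimes(S_j\times\R)$. Applying Lemma
\ref{lem:ext} to these sets one after the other, we obtain an analytic structure on $\sfJ$ which
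extends the one on $\sfJ_{|T}$.

The invariant function $\theta$ is analytic on $T$, and hence on the saturation of $T$. It is thus
an analytic submersion wherever $\theta<\frac13$ or $\theta>\frac23$. The level sets $\theta=0$ and
$\theta=1$ are therefore analytic groupoids
\[
  \sfJ^0\tto M\sqcup\Sigma\qquad\text{and}\qquad\sfJ^1\tto N\sqcup\Sigma .
\]
They contain $\sfG$ and $\sfH$, respectively, with their given analytic structures, as restrictions
to open sets meeting every orbit.

\subsubsection*{The flow}
Let $\sfJ'$ be the restriction of $\sfJ$ to $\Sigma\times\R$. As a smooth groupoid it is
$\sfL_{|\Sigma}\times\R$, so $\partial_\theta$ is a smooth multiplicative vector field on it. By
local finiteness, the orbit map is proper on $C=\overline{\Sigma_{3/4}}\times[-1,2]$. Proposition
\ref{prop:field} gives an analytic multiplicative vector field $\xi$ on $\sfJ'$ with
\[
  |\xi_0-\partial_\theta|<\tfrac1{10}\quad\text{on }C
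\]
in the Euclidean metric. Along a trajectory $(v,\theta)$ of $\xi_0$ in $C$, the function $\theta$ is
strictly increasing and $|dv/d\theta|<\frac19$.

Put $I=(-\frac12,\frac32)$. Between the level $0$ and a level $c\in I$, the coordinate $v$ changes
by less than $\frac16$. Hence the trajectory through a point of $\Sigma_{1/2}\times\{0\}$ reaches
every level $c\in I$ within $C$. Likewise, the trajectory through a point of $\Sigma_{1/4}\times I$
passes through $\Sigma_{1/2}\times\{0\}$. Following trajectories therefore defines a level
preserving diffeomorphism $\Psi$ from $\Sigma_{1/2}\times I$ onto an open set $\Sigma^*$ with
\[
  \Sigma_{1/4}\times I\subset\Sigma^*\subset\Sigma\times I .
\]

Since $(s,t)$ is proper, the trajectory of $\xi$ through an arrow exists as long as the trajectories
of $\xi_0$ through its source and target exist. These two trajectories then have the same
$\theta$-coordinate at all times, so they reach each level simultaneously. Moreover, the flow of
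$\xi$ preserves products, by multiplicativity and uniqueness of trajectories. Using the flow in both
directions, we see that $\Psi$ lifts to an isomorphism of Lie groupoids
\[
  \Psi\colon\sfL_{|\Sigma_{1/2}}\times I\longrightarrow(\sfL\times I)_{|\Sigma^*}.
\]
Both $\Sigma_{1/2}\times I$ and $\Sigma^*$ meet every orbit of $\sfL\times I$. So the chain
\[
  \sfG\times I\hookrightarrow\sfL\times I\hookleftarrow\sfL_{|\Sigma_{1/2}}\times I
  \overset{\Psi}{\longrightarrow}\sfL\times I\hookleftarrow\sfH\times I
\]
defines an isotopy. At level $0$ the map $\Psi$ is the inclusion, so the isotopy starts at $B_0$.
Trajectories do not leave the component $S_j\times\R$ in which they start, which gives the assertion
about $\calU$.

At level $1$ we obtain the Morita equivalence defined by
\[
  \sfG\hookrightarrow\sfJ^0\hookleftarrow\sfJ^0_{|\Sigma_{1/2}}
  \overset{\Psi_1}{\longrightarrow}\sfJ^1\hookleftarrow\sfH .
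\]
Here $\Psi_1$ is the transition map of the analytic vector field $\xi$ between the analytic
hypersurfaces $\theta=0$ and $\theta=1$, to which $\xi$ is transverse. By the implicit function
theorem, $\Psi_1$ is an analytic open embedding. The three inclusions are analytic as well. Hence
$B_1$ is an analytic Morita equivalence. \qed

\subsection{Proof of Theorem \ref{thm:sproper}}
\label{sec:proofs}
A \emph{bisection} of a Morita equivalence between $\sfG\tto M$ and $\sfH\tto N$ is a section $b$ of
$r$ such that $l\circ b\colon N\to M$ is a diffeomorphism. A bisection determines an isomorphism
$\sfH\to\sfG$, which maps $h$ to the unique $g$ with $g\cdot b(s(h))=b(t(h))\cdot h$. Conversely, the
Morita equivalence $B_0$ of a smooth isomorphism has a smooth bisection. Let $B$ be an isotopy from
$B_0$ to an analytic Morita equivalence $B_1$, as provided by Theorem \ref{thm:main}.

Consider vector fields $w$ on $B$ which project to $\partial_\theta$ under $r\colon B\to N\times I$.
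They are tangent to the fibers of $B\to N$, so it makes sense to ask that they be invariant under
$\sfH$. The invariant ones are the sections of an affine bundle over $B/\sfH=M\times I$, so one exists.
The map $r$ is a principal $(\sfG\times I)$-bundle, and it is proper because $\sfG$ is source-proper.
Hence the time one flow of $w$ is an $\sfH$-equivariant diffeomorphism $B_0\to B_1$ over $N$. It
descends to a diffeomorphism of $M$, and so carries a bisection of $B_0$ to a smooth bisection $b$
of $B_1$.

By Theorem \ref{thm:sections} for the groupoid $N\tto N$, there are analytic sections of
$r\colon B_1\to N$ arbitrarily close to $b$. Those which are close enough are bisections by (A5). An
analytic bisection of $B_1$ determines an analytic isomorphism. \qed

\appendix

\section{Results from analytic geometry and invariant theory}

Complex spaces are Hausdorff and second countable.

\subsection*{(A1) Analytic manifolds}
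By \cite{Gra,Car}, every connected analytic manifold embeds analytically as a closed submanifold of
a Euclidean space, and in particular has an analytic Riemannian metric. The sheaf of analytic
sections of an analytic vector bundle has no higher cohomology, so analytic affine bundles have
analytic sections. Analytic sections of a vector bundle are dense in the smooth ones for the strong
$C^0$-topology. By Godement's criterion \cite[Part II, Ch.~III]{Ser}, the quotient of an analytic
manifold by a free and proper analytic action of a groupoid is an analytic manifold, and the
quotient map is an analytic submersion.

\subsection*{(A2) Stein spaces}
A reduced complex space with a smooth strictly plurisubharmonic exhaustion function is Stein
\cite{Nar}. On a Stein space, a coherent sheaf is generated by its global sections (Theorem A) and
has no higher cohomology (Theorem B), and every compact set has a neighborhood which is embedded by
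finitely many global holomorphic functions. The sections of a coherent sheaf over any open set form
a Fr\'echet space, for which restrictions, multiplication by holomorphic functions, and the maps to
the fibers are continuous. See \cite{GR}.

\subsection*{(A3) Germs along closed sets}
Let $X$ be a closed subset of a paracompact space. Every section over $X$ of a sheaf of sets extends
to a neighborhood of $X$. The cohomology of an abelian sheaf on $X$ is the direct limit of its
cohomology on the neighborhoods of $X$. See \cite[II.3.3.1 and II.4.11.1]{God}.

\subsection*{(A4) Invariant theory}
Let $V$ be a real representation of a compact Lie group $K$, and let $p_1,\dots,p_m$ generate
$\R[V]^K$. Every smooth invariant function is a smooth function of $p=(p_1,\dots,p_m)$
\cite{Sch75}. The image of $p\colon V_\C\to\C^m$ is the quotient variety $Z_V=V_\C/\!/K_\C$. The map
$p$ identifies $V/K$ with a closed subset of $Z_V\cap\R^m$, and it maps closed $K_\C$-invariant sets
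to closed sets in the classical topology. For $v\in V$, the orbit $K_\C v$ is closed and has
stabilizer $(K_v)_\C$. See \cite{Sch89}. If $\nu$ is the normal space to $Kv$ at $v$, then by Luna's
slice theorem \cite{Lun73,Sno} the map $K_\C\times_{(K_v)_\C}\nu_\C\to V_\C$, $[g,w]\mapsto g(v+w)$,
restricts to a biholomorphism between neighborhoods of $[1,0]$ and $v$ which are saturated for the
respective quotient maps.

For a real representation $E$, let $\mathcal M_E$ be the sheaf which assigns to an open set
$U\subset Z_V$ the equivariant holomorphic maps $p^{-1}(U)\to E_\C$. It is coherent, and
$\mathcal M_\R=\calO_{Z_V}$; see \cite{Sno,Rob}.

\subsection*{(A5) The very strong topology}
The very strong topology on smooth maps is defined by conditions on $k_i$-jets over a locally finite
family of compact sets, where the orders $k_i$ may be unbounded \cite{Ill03}. Let $e$ be a smooth map
or section defined on a manifold $S$, let $W\subset S$ be open, and fix a strong $C^1$-neighborhood of
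$e$. Then $e_{|W}$ has a very strong neighborhood whose elements, when extended by $e$ outside $W$,
are smooth and lie in the given neighborhood. To see this, write $W$ as a locally finite union of
compact sets, and on the $k$-th of them bound the difference of the $k$-jets by a small multiple of
$\min(1,\operatorname{dist}(\cdot,S\setminus W))^k$. Finally, the diffeomorphisms between manifolds
without boundary form an open set in the strong $C^1$-topology \cite[Ch.~2, \S1]{Hir}.

\end{document}
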